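# Optimal Configurations of Quantum Clusters without Symmetry Assumptions, and the Number of Images They Require

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal configuration of a quantum cluster is the arrangement of its $N$ particles that maximizes $|\Psi|^2$. Ho and Khalid showed how to extract it from single-shot images when it has a discrete rotational symmetry. Here we give an algorithm that assumes nothing about its shape, and we prove that it works. It covers all rotationally invariant states of the lowest Landau level, pure or mixed, and all eigenstates of harmonically trapped clusters with analytic interactions. With $M$ images, the errors in a nondegenerate optimal configuration and its principal curvatures fall as $M^{-1/2}$, up to logarithms, for every $N$. We also find how many images any method needs. For quantum Hall clusters at fixed filling $\nu<1$ and relative accuracy $\varepsilon$, the worst-case number is $e^{\Theta(N)}/\varepsilon^2$ for fermions and $N^Ne^{O(N)}/\varepsilon^2$ for bosons. Our algorithm attains both.

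A single-shot image of a quantum gas records one configuration drawn from the $N$-body distribution $P=|\Psi|^2$. The density and the pair correlation are averages, and every image contributes to them. The maximum of $P$, called the optimal configuration (OC), is harder to reach. It is a point in a $2N$-dimensional space, and few images fall near it.

For trapped free fermions the OCs are known as "Pauli crystals". They were proposed in Ref. [1] and observed in Ref. [2] by aligning each image with a calculated pattern. Fremling and Slingerland objected that such an alignment can imprint the pattern on the data [3]. Ho and Khalid [4] removed the template. They read off the symmetry of the OC from a superposition of rotated images, and then count the images that fall into $N$ small discs placed on a ring or a star. They checked this procedure against exact results for three and six particles. Three issues remain. Firstly, the OC must have a discrete rotational symmetry. Secondly, the discs must shrink to remove the bias, and the counts vanish as they do. Thirdly, there is no error bound, and it is not known how many images the task requires. We address all three.

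Several of our tools come from statistics. These are bias cancellation with polynomial kernels [5], nearly parametric rates for analytic densities [6], kernels symmetrized into permanents [7], and the two-point method for lower bounds [8]. The gain from permutation symmetry has been studied for regression [9], and the estimation of a maximum has its own literature [10]. A cluster calls for more than these results supply. Its $P$ is exponentially small even at the OC, so the error must be controlled *relative to the peak*, with explicit dependence on $N$, and under conditions that can be proved for interacting states.

**I. The OCs and the clusters considered:** We take $N\ge3$ identical spinless particles in a 2D harmonic trap, in oscillator units. A configuration is ${\bf r}=({\bf r}_1,\dots,{\bf r}_N)$, with $|{\bf r}|^2=\sum_i|{\bf r}_i|^2$, and $z_i$ is the complex coordinate of ${\bf r}_i$. Let $P_o=\max P$. As in Ref. [4], the principal curvatures are the eigenvalues of half the Hessian of ${\cal E}=-\ln P$ at the OC. The data are $M$ independent, unlabelled images ${\bf r}^{(1)},\dots,{\bf r}^{(M)}$. The letter $C$ denotes absolute constants.

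The algorithm uses three coarse bounds $a$, $b$, $L$.

- **(H1)** $P$ extends holomorphically to the complex configurations ${\bf r}+i{\bf y}$ with all $|{\bf y}_i|<a$, and $|P({\bf r}+i{\bf y})|\le e^{bN}P_o$ there.
- **(H2)** The ball $|{\bf r}|^2<NL^2$ contains every OC and at least half of the probability.

The volume of this ball is at most $(\pi eL^2)^N$, so

$$P_o\ge\tfrac12(\pi eL^2)^{-N}.\tag{1}$$

These bounds can be obtained without solving the many-body problem. For $0<\nu\le1$, let ${\cal C}_\nu$ consist of all mixtures of lowest Landau level (LLL) states with definite angular momenta not exceeding $N^2/2\nu$. This class contains the Laughlin and Pfaffian states of filling at least $\nu$.

**Lemma 1.** *(i) Every state in ${\cal C}_\nu$ satisfies (H1) and (H2) with $a=1$, $b=2$, $L^2=2N/\nu$.*

*(ii) Let $\Psi$ be an eigenstate, with energy $E$, of $H=\frac12\sum_i({\bf p}_i^2+{\bf r}_i^2)+U({\bf r})$. Suppose $U$ is bounded and holomorphic for $|{\bf y}_i|<a_0$, with ${\rm Re}\,U\ge-u_0N$ there. For any $k>0$ with $k^2\ge E/N+u_0$, (H1) and (H2) hold with $a=\min(a_0,1/k)$, $b=4$, $L=2k$.*

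The proof is in the Supplementary Material (SM). Part (ii) includes rotating traps when $U$ is rotationally invariant, because an eigenstate of definite angular momentum in the rotating frame is also an eigenstate of $H$.

**II. To determine the OC without knowing its symmetry:** Let us first see why small discs are costly. Discs of radius $s$ give a relative bias of order $s^2$. After the center of mass (CM) and the orientation are removed, they collect a fraction of order $s^{2N-3}$ of the images. The usual balance of bias and noise then gives $M\sim\varepsilon^{-N-1/2}$ for relative accuracy $\varepsilon$ in $P$. We avoid this cost by measuring over a range of disc sizes and extrapolating to $s=0$.

**(IIA)** *Counting with finite discs:* Let $h({\bf x})=\frac5\pi(1-|{\bf x}|^2)^4$ in the unit disc, and $h=0$ outside. It has unit integral and three continuous derivatives. For any configuration ${\bf r}$, define

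$$\hat F({\bf r};s)=\frac1{M\,N!}\sum_{\alpha=1}^M\sum_{\sigma}\prod_{i=1}^N\frac1{s^2}\,h\!\left(\frac{{\bf r}_i-{\bf r}^{(\alpha)}_{\sigma(i)}}{s}\right),\tag{2}$$

where $\sigma$ runs over permutations. This is a normalized, soft-edged version of the correlation number of Ref. [4].

**(IIB)** *Extrapolating to zero size:* For integers $n\ge1$ and $J\ge0$, put $d\mu_n=nt^{n-1}dt$ on $[0,1]$, and

$$W_{n,J}(t)=\frac{B}{J!}\,t^{-n}\frac{d^J}{dt^J}\left[t^{n+J}(1-t)^J\right],\qquad B=\binom{J+n}{n}.$$

This is a multiple of a Jacobi polynomial. For every polynomial $q$ of degree at most $J$ (see SM),

$$\int qW_{n,J}\,d\mu_n=q(0),\qquad\int W_{n,J}^2\,d\mu_n=B^2.\tag{3}$$

Choose $R=a/4$, $n=2N+4$ and $J=n+\lceil\log_2(e^{bN}/\varepsilon)\rceil$. Our estimate of $P$ is

$$\hat P({\bf r})=\int_0^1\hat F({\bf r};R\sqrt t)\,W_{n,J}(t)\,d\mu_n(t).\tag{4}$$

The noise in $\hat P$ is largest where the discs overlap. Let $\Pi_d({\bf r})$ be the number of permutations with $|{\bf r}_{\sigma(i)}-{\bf r}_i|<d$ for all $i$. The algorithm returns a maximizer $\hat{\bf r}$ of $\hat P$ on the compact set

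$$X=\{{\bf r}:\ |{\bf r}|^2\le NL^2,\ \Pi_{2R}({\bf r})\le G\},\qquad G=\begin{cases}N!&\text{(bosons)},\\ [49(b+2)]^{2N}&\text{(fermions)}.\end{cases}$$

For bosons the second condition is empty. For fermions it is justified by the exclusion principle.

**Lemma 2.** *Let $P$ come from a finite mixture of smooth antisymmetric wavefunctions and satisfy (H1). Then every OC has $\Pi_{3R}\le[49(b+2)]^{2N}$.*

The proof is in the SM. Moving each particle by less than $R/2$ changes each distance by less than $R$. Hence $X$ contains a neighborhood of every OC. We can now state the main result.

**Theorem 1.** *Assume (H1) and (H2), and for fermions the hypothesis of Lemma 2. Let $0<\varepsilon\le1/10$ and $0<\eta<1$. Suppose*

$$M\ge G\left(\frac{CL^2}{Na^2}\right)^{N}\frac{B^2\Lambda}{\varepsilon^2},\qquad\Lambda=N^2\left[1+b+\ln\!\left(2+\tfrac La\right)\right]+N\ln\tfrac1\varepsilon+\ln\tfrac1\eta .\tag{5}$$

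*Then, with probability at least $1-\eta$,*

$$|\partial^\gamma\hat P({\bf r})-\partial^\gamma P({\bf r})|\le\varepsilon R^{-|\gamma|}P_o\tag{6}$$

*for all ${\bf r}\in X$ and all partial derivatives of order $|\gamma|\le2$. In particular, $P(\hat{\bf r})\ge(1-2\varepsilon)P_o$.*

From $B\le[e(J+n)/n]^n$ we have

$$B\le\left[C\left(1+b+N^{-1}\ln\tfrac1\varepsilon\right)\right]^{2N+4}.\tag{7}$$

The theorem has three consequences.

(a) Equation (6) holds throughout $X$. The processing therefore cannot create a pattern that is absent from $P$, beyond the stated error. This answers the concern of Ref. [3].

(b) Fix the cluster and $\eta$. Suppose the OCs form finitely many points or rotation orbits, and the Hessian of ${\cal E}$ is nondegenerate transverse to them. For small $\varepsilon$, $\hat{\bf r}$ lies near an OC and hence inside $X$, so $\nabla\hat P(\hat{\bf r})=0$. Equation (6) gives $\nabla P(\hat{\bf r})=O(\varepsilon)$, and nondegeneracy puts $\hat{\bf r}$ within $O(\varepsilon)$ of an OC. The Hessian of $-\ln\hat P$ at $\hat{\bf r}$ is then also correct to $O(\varepsilon)$. By Eqs. (5) and (7), the OC and all its principal curvatures have errors

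$$O\!\left(M^{-1/2}(\ln M)^{2N+5}\right).$$

The power of $M$ does not deteriorate with $N$.

(c) Consider the ground state of fermions in a static trap with pair potential $v(r)=g(r_0^2+r^2)^{-3/2}$, for any fixed $g,r_0>0$. Then $L^2/Na^2$ stays bounded as $N$ grows (see SM). For $\varepsilon\ge e^{-N}$ and fixed $\eta$, it follows that $e^{O(N)}/\varepsilon^2$ images suffice, however strong the interaction.

**(IIC)** *An exact formula for the benchmark clusters:* The free-fermion, Laughlin and Pfaffian states of Ref. [4] allow the bias to be removed completely. In the CM frame, ${\bf w}\in\mathbb C^{N-1}$, each has $P\propto Q({\bf w})e^{-|{\bf w}|^2}$, where $Q$ is a rotationally invariant homogeneous polynomial of degree $2K$.

For any such state, the size $|{\bf w}|$ is independent of the shape ${\bf u}={\bf w}/|{\bf w}|$, as is familiar for scale-invariant gases [11]. The variable $|{\bf w}|^2$ has a Gamma distribution with mean $K+N-1$, so the integer $K$ can be read from the images. Maximizing $|{\bf w}|^{2K}e^{-|{\bf w}|^2}$ shows that the OC has $|{\bf w}|^2=K$.

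Let $f$ be the density of ${\bf u}$ relative to the uniform probability measure on the unit sphere. For any $J\ge K$,

$$f({\bf u})=\Big\langle\frac1{N!}\sum_\sigma W_{N-2,J}\!\left(1-|{\bf u}^\dagger\sigma{\bf u}^{(\alpha)}|^2\right)\Big\rangle,\tag{8}$$

where the brackets denote the expectation over images. The variance per image is at most $\binom{J+N-2}{J}^2\max f$. The formula needs neither discs nor alignment. It is the classical reproducing formula on Kendall's shape space $\mathbb{CP}^{N-2}$ [12], applied to $f$, and is derived in the SM.

We check it on three fermions in the quantum Hall regime, where $K=3$. Write ${\bf u}=[u_1(1,\omega,\omega^2)+u_2(1,\omega^2,\omega)]/\sqrt3$ with $\omega=e^{2\pi i/3}$. Then $f=2|u_1^3-u_2^3|^2$, whose maximum, 2, is attained only on equilateral triangles. The condition $|{\bf w}|^2=3$ gives $r_o^2=1$, in agreement with Ref. [4].

Let $c=|u_1|^2-|u_2|^2$, and let $p_l$ be the Legendre polynomials. At the OC, $W_{1,3}=\sum_{l\le3}(2l+1)p_l(c)$. Odd permutations reverse $c$, so each image contributes $1+5p_2(c)$. The variable $c$ has density $[1+p_2(c)]/2$ on $[-1,1]$. The contribution therefore has mean 2, as it should, and variance $38/7$. The relative standard error is $1.17/\sqrt M$, which is below one percent at $M=2\times10^4$.

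*Derivation of Theorem 1:* Set $R=1$, so that $a=4$. Write $W=W_{n,J}$ and $\mu=\mu_n$. We bound the bias, the noise at one configuration, and the noise over all of $X$.

*Bias.* Let the vectors $\boldsymbol\xi_i$ be independent with density $h$, and define $g(s^2)=\langle\partial^\gamma P({\bf r}+s\boldsymbol\xi)\rangle_\xi$. The average is even in $s$, so this is well defined. Since $P$ is symmetric in the particles, $\langle\partial^\gamma\hat P({\bf r})\rangle=\int gW\,d\mu$.

For $|\gamma|\le2$, Cauchy's estimate with unit radius and (H1) give $|\partial^\gamma P|\le2e^{bN}P_o$ when all $|{\bf y}_i|<2$. Thus $g(t)$ is holomorphic for $|t|<4$, with the same bound. On $[0,1]$ it differs from its Taylor polynomial of degree $J$ by at most $\frac23e^{bN}4^{-J}P_o$. By Eq. (3), the polynomial contributes exactly $g(0)=\partial^\gamma P({\bf r})$. Also $\int|W|d\mu\le B\le2^{J+n-1}$. The bias is therefore at most

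$$\tfrac13e^{bN}2^{n-J}P_o\le\tfrac13\varepsilon P_o .$$

*Noise at one configuration.* The quantity $\partial^\gamma\hat P({\bf r})$ is the average over $\alpha$ of

$$Y=\frac1{N!}\sum_\sigma\partial^\gamma{\cal K}({\bf r}-\sigma{\bf r}^{(\alpha)}),\qquad{\cal K}({\bf x})=\int t^{-N}\prod_ih({\bf x}_i/\sqrt t)\,W\,d\mu .$$

The kernel vanishes unless all $|{\bf x}_i|<1$. Our choice of $n$ gives $\int t^{-2N-3}d\mu=n$. The Cauchy–Schwarz inequality and Eq. (3) then give $|\partial^\gamma{\cal K}|\le A\equiv C^NB$ for all $|\gamma|\le3$.

If $\sigma_0$ and $\sigma$ both contribute to $Y$, then $\sigma_0^{-1}\sigma$ moves each point of ${\bf r}$ by less than 2. For ${\bf r}\in X$ there are thus at most $G$ nonzero terms, and

$$|Y|\le\frac{GA}{N!},\qquad\langle|Y|\rangle\le\pi^NAP_o,\qquad\langle Y^2\rangle\le\frac{\pi^NGA^2P_o}{N!}.$$

By Bernstein's inequality, the sample average misses its mean by more than $\varepsilon P_o/3$ with probability at most

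$$2\exp\left(-\frac{M\varepsilon^2N!\,P_o}{C^NB^2G}\right).\tag{9}$$

*Noise over $X$.* For $|\gamma|\le2$, both $\partial^\gamma\hat P$ and its mean have Lipschitz constant $\sqrt{2N}A$. Take a maximal $\delta$-separated subset of $X$, with $\delta=\varepsilon P_o/(6\sqrt{2N}A)$. Passing from any point of $X$ to the nearest point of this subset changes the noise by at most $\varepsilon P_o/3$.

The subset has at most $(1+2\sqrt NL/\delta)^{2N}$ points. By Eq. (1) and $B\le2^{J+n}$, the logarithm of this number is at most $C\Lambda$. We sum Eq. (9) over these points and over the at most $(2N+1)^2$ derivatives. Restoring $R$, the total is below $\eta$ once

$$M\ge\frac{C^NGB^2\Lambda}{\varepsilon^2N!\,R^{2N}P_o}.$$

This follows from Eq. (5), by Eq. (1) and $N!\ge(N/e)^N$. The three errors add up to Eq. (6). Finally, $X$ contains an OC, so $P(\hat{\bf r})\ge\hat P(\hat{\bf r})-\varepsilon P_o\ge(1-2\varepsilon)P_o$. ∎

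**III. The number of images that any method needs:** Call a configuration *acceptable* if it has $P\ge(1-\varepsilon)P_o$. Let $M^*$ be the smallest number of images from which some procedure finds an acceptable configuration with probability at least $2/3$, for every state in ${\cal C}_\nu$.

**Theorem 2.** *Fix $0<\nu<1$. For all sufficiently large $N$ and all $e^{-N}\le\varepsilon\le1/10$,*

$$\ln(\varepsilon^2M^*)=\begin{cases}N\ln(1/\nu)+O(N)&\text{(fermions)},\\ N\ln(N/\nu)+O(N)&\text{(bosons)},\end{cases}\tag{10}$$

*with absolute constants in $O(N)$. For fermions, in addition,*

$$\ln(\varepsilon^2M^*)\ge N\min\left\{2,\sqrt{2(\nu^{-1}-1)}\right\}-o(N).\tag{11}$$

*The algorithm of Section II attains Eq. (10). The lower bounds hold for arbitrary quantum measurements on $M$ copies of the cluster.*

At $\nu=1/3$, for example, at least $e^{2N-o(N)}/\varepsilon^2$ images are needed. Thus the exponential cost belongs to the problem itself. The exclusion principle saves a factor $N!$, up to $e^{O(N)}$. Bosons can hide a peak of tiny weight by gathering at one point, and Lemma 2 forbids this for fermions.

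*Derivation of Theorem 2:* The upper bounds follow from Theorem 1 with accuracy $\varepsilon/2$ and $\eta=1/3$, together with Lemma 1(i) and Eq. (7).

For the lower bounds, take two states in ${\cal C}_\nu$ with distributions $P_0$ and $P_1$. Put $Q_j=P_j/\max P_j$ and $\rho=\max P_0/\max P_1$. Suppose that

$$\min(Q_0,Q_1)\le\varepsilon\quad\text{everywhere}.\tag{12}$$

Mix state 1 into state 0 with odds $(1\pm3\varepsilon)\rho$. The two mixtures lie in ${\cal C}_\nu$ and have $P_\pm\propto Q_0+(1\pm3\varepsilon)Q_1$.

A configuration acceptable for $P_+$ has $Q_0+(1+3\varepsilon)Q_1\ge(1-\varepsilon)(1+3\varepsilon)\ge1+1.7\varepsilon$. This is impossible if $Q_1\le\varepsilon$, so $Q_0\le\varepsilon$. But then $Q_0+(1-3\varepsilon)Q_1\le1-2\varepsilon$, and the configuration is not acceptable for $P_-$. A successful procedure therefore distinguishes the two mixtures, and its two output distributions differ by at least $1/3$ in total variation.

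Each copy of either mixture can be prepared from one toss of a biased coin. The relative entropy of the two coins is at most their $\chi^2$ divergence, which is at most $36\varepsilon^2\rho/(1-3\varepsilon)\le52\varepsilon^2\rho$. Pinsker's inequality gives $52M\varepsilon^2\rho\ge2/9$, so

$$\varepsilon^2M^*\ge\frac1{234\rho}.\tag{13}$$

Section IV of the SM constructs pairs obeying Eq. (12). For fermions, $1/\rho$ is at least the dimension of an angular momentum sector just below $N^2/2\nu$. For bosons, $1/\rho\ge(N/C\nu)^N$. These give the stated bounds. ∎

*Concluding Remarks:* The OC of an interacting cluster and its principal curvatures can be recovered from images with neither a template nor a symmetry assumption, and with a proved error. For quantum Hall clusters, the number of images used is optimal in $\varepsilon$ for $\varepsilon\ge e^{-N}$, and optimal in $N$ and $\nu$ up to a factor $C^N$.

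The results have limits. We have not found the best base $C$, and the constants in Theorem 1 are too crude to fix a working sample size for small $N$, where Eq. (8) is more useful when it applies. No numerical tests were made. We assume ideal imaging, and we count images rather than computer time. Singular interactions outside the LLL are not covered. The lower bounds concern the worst case in ${\cal C}_\nu$, and prior knowledge of the Hamiltonian may reduce the cost.

## Supplementary Material

**I. Derivation of Lemma 1:**

**(IA) Lowest Landau level:** Here $P=\sum_j|D_j({\bf z})|^2e^{-|{\bf z}|^2}$. The sum is finite, and each $D_j$ is a homogeneous holomorphic polynomial whose degree is its angular momentum.

Let $(X_i,Y_i)$ be the complex Cartesian components of ${\bf r}_i+i{\bf y}_i$. Put $z_i=X_i+iY_i$ and $\zeta_i^*=X_i-iY_i$. The continuation of $P$ is $\sum_jD_j({\bf z})D_j(\boldsymbol\zeta)^*e^{-{\bf z}\cdot\boldsymbol\zeta^*}$. By the Cauchy–Schwarz inequality, its modulus is at most

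$$P_o\,e^{|{\bf z}-\boldsymbol\zeta|^2/2}=P_o\,e^{2|{\bf y}|^2}.$$

This gives (H1) with $a=1$, $b=2$.

Next, suppose that all the degrees are at most $\ell$ and $|{\bf r}|\ge\sqrt\ell$, or that all are at least $\ell$ and $|{\bf r}|\le\sqrt\ell$. In either case,

$$P({\bf r})\le P_o\,e^{-(|{\bf r}|-\sqrt\ell)^2}.\tag{S1}$$

To see this, rescale ${\bf r}$ by $\lambda=\sqrt\ell/|{\bf r}|$. Homogeneity gives $P({\bf r})\le\lambda^{-2\ell}e^{\ell-|{\bf r}|^2}P(\lambda{\bf r})$, and we use $\ln(1/\lambda)\le1/\lambda-1$. The cases $\ell=0$ and ${\bf r}=0$ are immediate.

By Eq. (S1), every OC of a state in ${\cal C}_\nu$ has $|{\bf r}|^2\le N^2/2\nu$. Also $\langle|{\bf r}|^2\rangle\le N^2/2\nu+N\le N^2/\nu$. Markov's inequality gives (H2).

**(IB) Analytic interactions:** Let $V=|{\bf r}|^2/2+U$. The Feynman–Kac formula [13], with a Brownian bridge $\boldsymbol\beta$ on $[0,t]$, reads

$$\Psi({\bf r})=e^{tE}\int\frac{d{\bf r}'}{(2\pi t)^N}\,e^{-({\bf r}-{\bf r}')^2/2t}\left\langle e^{-\int_0^tV\left((1-\frac st){\bf r}+\frac st{\bf r}'+\boldsymbol\beta_s\right)ds}\right\rangle\Psi({\bf r}').$$

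Since $V$ is bounded below, $\Psi$ is bounded and vanishes at infinity. Now replace ${\bf r}$ by ${\bf r}+i{\bf y}$, with all $|{\bf y}_i|<a_0$. The modulus of the Gaussian gains a factor $e^{|{\bf y}|^2/2t}$. The path has imaginary part $(1-s/t){\bf y}$, so along it

$${\rm Re}\,V\ge-\tfrac12(1-s/t)^2|{\bf y}|^2-u_0N .$$

The integral is holomorphic by dominated convergence, and

$$|\Psi({\bf r}+i{\bf y})|\le\sqrt{P_o}\,\exp\left(\frac{|{\bf y}|^2}{2t}+\frac{t|{\bf y}|^2}6+tNk^2\right).$$

The continuation of $P$ is $\Psi({\bf r}+i{\bf y})\Psi({\bf r}-i{\bf y})^*$. The oscillator zero-point energy gives $E\ge N-u_0N$, so $k\ge1$. With $t=1/k^2$ and $|{\bf y}|^2\le N/k^2$, we obtain $|P|\le e^{10N/3}P_o$. This proves (H1).

At an OC, $0\ge\frac12\nabla^2P=|\nabla\Psi|^2+2(V-E)P$. Hence $V\le E$ there, and $|{\bf r}|^2\le2Nk^2$. Similarly, $\langle V\rangle\le E$ gives $\langle|{\bf r}|^2\rangle\le2Nk^2$. Markov's inequality gives (H2).

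**(IC) The example in consequence (c):** For a complex separation ${\bf x}+i{\bf y}$ with $|{\bf y}|<r_0/2$, the number $r_0^2+({\bf x}+i{\bf y})^2$ has real part at least $3r_0^2/4$. Its argument is at most $\arcsin(|{\bf y}|/r_0)<\pi/6$ in modulus. So $v$ is bounded and ${\rm Re}\,v\ge0$, and we may take $a_0=r_0/4$ and $u_0=0$.

Use the free Fermi sea as a trial state. Its highest occupied level is $E_F\le\sqrt{2N}+1$. The oscillator heat kernel is bounded by the free one, and evaluating it at time $1/E_F$ shows that the density is at most $eE_F/2\pi$. The exchange term is nonpositive because $v\ge0$. Hence

$$\frac EN\le E_F\left(1+\frac e{4\pi}\int v\right)=O(\sqrt N).$$

Thus $k^2=O(\sqrt N)$ and $L^2/Na^2=4k^2\max(k^2,a_0^{-2})/N=O(1)$.

**II. Derivation of Eqs. (3) and (8):**

For $q=t^m$ with $0\le m\le J$, the first integral in Eq. (3) is

$$\frac{nB}{J!}\int_0^1t^{m-1}\frac{d^J}{dt^J}\left[t^{n+J}(1-t)^J\right]dt .$$

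Integrate by parts $J$ times. All boundary terms vanish. For $m\ge1$ the result is zero. For $m=0$ it is $nB\int_0^1t^{n-1}(1-t)^Jdt=1$. Taking $q=W_{n,J}$ gives the second identity, since $W_{n,J}(0)=B^2$.

For Eq. (8), choose coordinates with ${\bf u}=(1,0,\dots,0)$, and write a point of the sphere as ${\bf u}'=(\sqrt{1-t}\,e^{i\varphi},\sqrt t\,\boldsymbol\zeta)$ with $|\boldsymbol\zeta|=1$. Under the uniform measure, $t$, $\varphi$ and $\boldsymbol\zeta$ are independent, and $t$ has the law $\mu_{N-2}$.

Rotational invariance means that $Q$ has degree $K$ in ${\bf w}$ and degree $K$ in ${\bf w}^*$. Averaging $f\propto Q$ over $\varphi$ and $\boldsymbol\zeta$ therefore leaves a combination of the terms $(1-t)^{K-m}t^m$. This is a polynomial of degree at most $K$, equal to $f({\bf u})$ at $t=0$. The first identity in Eq. (3) gives Eq. (8) for each labelling $\sigma$. The second gives the variance bound, since averaging over labellings cannot increase the variance.

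**III. Derivation of Lemma 2:**

Tile the plane with half-open squares of side $R$, and let $N_c$ be the number of particles of the OC in square $c$. Write the OC as ${\bf c}+\boldsymbol\xi$, where ${\bf c}_i$ is the center of the square containing particle $i$. Then $|\boldsymbol\xi_i|\le R/\sqrt2$.

Expand each wavefunction in a Taylor series about ${\bf c}$. By antisymmetry, in any monomial that occurs, particles in the same square carry distinct pairs of exponents. There are $(j+1)(j+2)/2$ pairs of total degree at most $j$. So the $m$-th lowest pair has degree greater than $\sqrt{2m}-3/2$. Summing over $m$, each wavefunction vanishes at ${\bf c}$ to at least some order $\Delta\ge0$, with

$$\Delta\ge\frac{2\sqrt2}3\sum_cN_c^{3/2}-\frac32N .$$

The function $\tau\mapsto P({\bf c}+\tau\boldsymbol\xi)$ thus has a zero of order at least $2\Delta$ at the origin. By (H1), it is holomorphic and bounded by $e^{bN}P_o$ for $|\tau|<4\sqrt2$. Its value at $\tau=1$ is $P_o$. The Schwarz lemma gives $1\le32^{-\Delta}e^{bN}$. Hence $\Delta\le bN/3$, and

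$$\sum_cN_c^{3/2}\le(b+2)N .$$

Let $m_i$ be the number of particles at distance less than $3R$ from particle $i$, including itself. They lie in the block of 49 squares centered on its square. Write $c'\sim c$ when $c'$ is in the block of $c$. Young's inequality gives

$$\sum_i\sqrt{m_i}\le\sum_{c'\sim c}N_c\sqrt{N_{c'}}\le\sum_{c'\sim c}\left(\tfrac23N_c^{3/2}+\tfrac13N_{c'}^{3/2}\right)\le49(b+2)N .$$

By the inequality of arithmetic and geometric means, $\Pi_{3R}\le\prod_im_i\le[49(b+2)]^{2N}$. ∎

**IV. The states used in Theorem 2:**

Suppose one state has all its angular momenta at most $\ell'$, and the other has all of them at least $\ell$, with $\sqrt\ell-\sqrt{\ell'}\ge2\sqrt N$. At any configuration, Eq. (S1) bounds one of $Q_0,Q_1$ by $e^{-N}\le\varepsilon$. Such a pair satisfies Eq. (12).

**(IVA) Fermions:** Take $\ell=\lfloor N^2/2\nu\rfloor$ and $\ell'=\lfloor(\sqrt\ell-2\sqrt N)^2\rfloor$. For each of these two angular momentum sectors, choose an orthonormal basis $\Psi_j$ and put $\kappa=\max_{\bf r}\sum_j|\Psi_j({\bf r})|^2$.

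The uniform mixture over a sector of dimension ${\cal D}$ has peak $\kappa/{\cal D}$. If the maximum is attained at ${\bf r}^o$, the normalized state $\kappa^{-1/2}\sum_j\Psi_j({\bf r}^o)^*\Psi_j$ has peak $\kappa$. Let state 0 be the uniform mixture in the sector with the smaller $\kappa$. Let state 1 be the pure state just described in the other sector. Then $1/\rho$ is at least the smaller of the two dimensions.

Dividing by the Vandermonde determinant identifies the sector $\ell'$ with the symmetric polynomials of degree

$$q=\ell'-\tfrac12N(N-1)=\tfrac12(\nu^{-1}-1)N^2\,(1-o(1)).$$

Its dimension is the number of partitions of $q$ into at most $N$ parts. This number is nondecreasing in $q$, so $\ell'$ has the smaller dimension. For $j\le N$, there are at least $q^{j-1}/(j-1)!$ ordered decompositions of $q$ into $j$ nonnegative parts, and each partition accounts for at most $j!$ of them. Hence

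$$\frac1\rho\ge\frac{q^{j-1}}{(j-1)!\,j!}.$$

The choice $j=\min(N,\lfloor\sqrt q\rfloor)$ gives $\ln(1/\rho)\ge2j-O(\ln N)$, which with Eq. (13) proves Eq. (11). The choice $j=N$ gives $\ln(1/\rho)\ge N\ln[e^2(\nu^{-1}-1)/2]-o(N)$. This proves the lower bound in Eq. (10) for $\nu\le1/3$. For larger $\nu$, that bound already follows from Eq. (11).

**(IVB) Bosons:** Let $\phi_l=z^le^{-|z|^2/2}/\sqrt{\pi l!}$. State 1 has all particles in $\phi_0$. Its angular momentum is zero and its peak is $\pi^{-N}$.

Let $m=\lfloor\sqrt{N/8\nu}\rfloor$, which is at least 2 for large $N$, and define the orbital

$$\chi=m^{-1/2}\sum_{j=m}^{2m-1}\phi_{j^2}.$$

Equation (S1) for one particle and Stirling's bound give $|\phi_{j^2}|^2\le e^{-(|z|-j)^2}/(\pi\sqrt{2\pi}\,m)$ for $j\ge m$. Since $\sum_je^{-(|z|-j)^2/2}\le1+\sqrt{2\pi}$, we have $|\chi|^2\le2/m^2$.

State 0 is the condensate $\chi^{\otimes N}$ averaged over rigid rotations. It is a mixture of states with angular momenta between $Nm^2\ge4N$ and $4Nm^2\le N^2/2\nu$. It therefore lies in ${\cal C}_\nu$, and the pair satisfies Eq. (12). Averaging cannot raise a peak, so $\max P_0\le(2/m^2)^N$. Using $m^2\ge N/32\nu$,

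$$\frac1\rho\ge\left(\frac{m^2}{2\pi}\right)^N\ge\left(\frac N{64\pi\nu}\right)^N.$$

With Eq. (13), this proves the bosonic lower bound in Eq. (10). ∎
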